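\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\mcC}{\mathcal{C}}
\newcommand{\mcR}{\mathcal{R}}
\newcommand{\bfX}{{\bf X}}
\newcommand{\bfY}{{\bf Y}}
\newcommand{\be}{{\bf e}}
\newcommand{\bfb}{{\bf b}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Lip}{\mathrm{Lip}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{thm}{{\sc Theorem}}
\newtheorem{lem}[thm]{{\sc Lemma}}
\newtheorem{prop}[thm]{{\sc Proposition}}
\newtheorem{defn}[thm]{{\sc Definition}}
\theoremstyle{definition}
\newtheorem{rems}[thm]{{\sc Remarks}}
\numberwithin{equation}{section}

\newenvironment{Dem}{\par\smallskip\noindent{\sc Proof --} }{\hfill$\rhd$\par\medskip}

\title{Rough flows from a one-point estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

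\begin{abstract}
We give a short proof of Bailleul's well-posedness theorem for flows on a Banach space driven by a H\"older weak geometric $p$-rough path, for any $p\geq 2$ and $\gamma$-Lipschitz vector fields with $\gamma>p$. It rests on a single a priori estimate, which says that one point does not move far in a short time. Applied to a pair of points, in a suitable norm on $E\times E$, the same estimate gives the Lipschitz bounds from which existence, uniqueness, invertibility and continuity follow. No approximate flow is differentiated, and the drift need only be bounded and Lipschitz. A short separate argument recovers the abstract theorem on $\mcC^1$-approximate flows.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Lyons' theory \cite{Lyons98} gives a meaning to differential equations driven by very irregular signals. In \cite{Bailleul}, Bailleul proposed to solve such an equation,
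\begin{equation}
\label{EqRDE}
d\varphi = V\,dt+\mathrm{F}\,\bfX(dt),\qquad \mathrm{F}=(V_1,\dots,V_\ell),
\end{equation}
directly for its flow. Each increment $\bfX_{ts}$ of the rough path determines an ordinary differential equation on the Banach space $E$, with time $1$ map $\mu_{ts}$, and a solution is a flow $\varphi$ for which $\varphi_{ts}-\mu_{ts}$ has size $|t-s|^a$, with $a>1$. His main theorem, in section 3.2 of \cite{Bailleul}, assumes that the $V_i$ are $\gamma$-Lipschitz with $\gamma>p$, and that $V$ is $(1+\rho)$-Lipschitz with $\rho>\frac{p-[p]}{p}$. It asserts that there is exactly one solution flow, that this flow consists of uniformly bi-Lipschitz homeomorphisms, and that it depends continuously on $\bfX$. We prove this as theorem \ref{ThmMain}, with $V$ only bounded and Lipschitz.

\smallskip

The whole difficulty is to bound the Lipschitz constant of a long composition of the maps $\mu_{ts}$. In \cite{Bailleul}, one induction over special partitions controls these compositions, a second one controls their differentials, and the Taylor remainders of $\mu_{ts}$ have to be differentiated to feed the second induction. The later accounts \cite{BailleulBanach, BailleulNotes} keep this plan and work with smoother data. Davie \cite{Davie}, Friz and Victoir \cite{FV}, and Lyons and Yang \cite{LyonsYang} also proceed in two rounds, with estimates on one solution followed by estimates on the difference of two. Brault and Lejay \cite{BL, Lejay} organize the second round around a four-point condition on the approximate flow. The fixed point proofs based on controlled paths \cite{Gubinelli, BG, LiGao} likewise need bounds and stability estimates for composition and integration. Several of these works obtain more than is asked here, such as Lipschitz dependence on the driver.

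We dispense with the second round. Proposition \ref{PropOnePoint} states that a point moved by the maps $\mu_{ts}$ travels a distance at most $c\,h^{1/p}$ in time $h$. The constant depends neither on the Banach space nor on its norm, and involves roughly $\gamma-1$ derivatives of the vector fields. Now a pair of points is one point of $E\times E$. Give that space the norm
$$
\max\Big\{|x|,\;|y|,\;\frac{|x-y|}{\ep}\Big\},
$$
where $\ep$ is the largest distance between the two points during their motion. Controlling the vector fields in this norm costs one derivative, uniformly in $\ep$, and the proposition then says that $x-y$ changes by at most $c\,h^{1/p}\ep$. So the compositions are Lipschitz perturbations of the identity, and everything else follows in a few lines.

\smallskip

The ingredients have a history. Lemma \ref{LemYoung} is Young's argument \cite{Young}. Theorem \ref{ThmFlows} is the familiar principle that a consistent and stable scheme converges, found in close forms in \cite{Bailleul, BL}. Lemma \ref{LemTaylor} is a variant of the Taylor formulas of \cite{Bailleul} and \cite{Lejay}. The induction in proposition \ref{PropOnePoint} is in the manner of \cite{Davie, FV}, and a priori bounds in terms of the Lipschitz and H\"older constants of the Euler coefficients are studied in depth in \cite{ABZ}. Rescaling a difference at the price of one derivative is an idea from Lyons' treatment of Picard iterates \cite{Lyons98, LCL}, and inequality \eqref{EqFourPoints} is essentially lemma 3.5(a) of \cite{Davie}. Our contribution is to let the one-point estimate do the work of all the difference estimates, by a change of norm.

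The proof occupies sections \ref{SectionFlows} and \ref{SectionRDE}. Beyond calculus in Banach spaces, it uses only the Cauchy--Lipschitz theorem, Gr\"onwall's lemma and the contraction principle. Section \ref{SectionC1}, which is not needed for theorem \ref{ThmMain}, proves the abstract theorem of \cite{Bailleul} on $\mcC^1$-approximate flows. We do not discuss the other topics of that work, such as unbounded vector fields and mean field equations.

\medskip

Our notation follows \cite{Bailleul}.

\begin{itemize}
\item $(E,|\cdot|)$ is a Banach space, and all times lie in a fixed interval $[0,T]$. We write $\|f\|_\infty$ and $\Lip(f)$ for the supremum norm and the Lipschitz constant of a map $f$.
\item For a non-integer $\gamma>0$, a map is $\gamma$-Lipschitz if it is of class $\mcC^{[\gamma]}$, is bounded together with its differentials up to that order, and the last of these is $(\gamma-[\gamma])$-H\"older.
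\item A partition of $[s,t]$ is a finite set $\pi=\{s=s_0<\cdots<s_n=t\}$, with mesh $|\pi|$. Given maps $\mu_{ts}:E\to E$, we set $\mu_\pi=\mu_{s_ns_{n-1}}\circ\cdots\circ\mu_{s_1s_0}$. An \textbf{orbit} on $\pi$ is a family $(x_u)_{u\in\pi}$ with $x_{s_{i+1}}=\mu_{s_{i+1}s_i}(x_{s_i})$ for all $i$.
\item The constant $c$ may increase, and the constant $\delta\in(0,1]$ may decrease, from one line to the next. They never depend on a partition or on a point of $E$.
\end{itemize}

\section{Flows from stable approximate flows}
\label{SectionFlows}

A \textit{flow} is a family of maps $\varphi_{ts}:E\to E$, for $s\leq t$, with $\varphi_{ss}=\Id$ and $\varphi_{tu}\circ\varphi_{us}=\varphi_{ts}$ for $s\leq u\leq t$. We need only one fact about partitions. For $a>1$, set $\kappa_a=2^a\sum_{n\geq1}n^{-a}$.

\begin{lem}[Young]
\label{LemYoung}
Let $\pi$ be a partition of $[s,t]$, and let a vector $S(\sigma)$ in a normed space be given for each partition $\sigma\subset\pi$ of $[s,t]$. Suppose that deleting from any $\sigma$ a point $v$, with neighbours $u<v<w$ in $\sigma$, changes $S(\sigma)$ by at most $K(w-u)^a$. Then
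$$
\big|S(\pi)-S(\{s,t\})\big|\leq\kappa_aK(t-s)^a.
$$
\end{lem}

\begin{Dem}
If $\sigma$ has $n\geq 1$ interior points, the $n$ corresponding lengths $w-u$ add up to at most $2(t-s)$. Delete a point for which $w-u\leq 2(t-s)/n$, and repeat.
\end{Dem}

\begin{thm}
\label{ThmFlows}
Let $(\mu_{ts})_{s\leq t}$ be maps from $E$ to itself, with $\mu_{ss}=\Id$. Suppose there are constants $a>1$ and $c_1,\delta>0$ such that, whenever $t-s\leq\delta$,
\begin{itemize}
\item[{\bf H1.}] $\|\mu_{tu}\circ\mu_{us}-\mu_{ts}\|_\infty\leq c_1(t-s)^a$ for all $u\in[s,t]$,
\item[{\bf H2.}] $\Lip(\mu_\pi)\leq 2$ for every partition $\pi$ of $[s,t]$.
\end{itemize}
Set $L=2^{1+2T/\delta}$. Then there is a flow $\varphi$ of $L$-Lipschitz maps such that
\begin{equation}
\label{EqRate}
\|\varphi_{ts}-\mu_\pi\|_\infty\leq 2\kappa_ac_1L\,(t-s)\,|\pi|^{a-1}
\end{equation}
for every partition $\pi$ of any interval $[s,t]$ with $|\pi|\leq\delta$. It is the only flow satisfying $\|\varphi_{ts}-\mu_{ts}\|_\infty\leq c(t-s)^b$, for some $c$, some $b>1$ and all sufficiently small $t-s$.
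\end{thm}

\begin{Dem}
A partition $\pi=\{s_0<\cdots<s_n\}$ of mesh at most $\delta$ can be cut into at most $1+2T/\delta$ consecutive blocks of length at most $\delta$, by taking each block in turn as long as possible. So $\Lip(\mu_\pi)\leq L$. The same bound holds for the compositions over $\pi\cap[s_i,s_n]$, and a telescopic sum gives, for arbitrary points $z_0,\dots,z_n$,
\begin{equation}
\label{EqTelescope}
\big|z_n-\mu_\pi(z_0)\big|\leq L\sum_{i=0}^{n-1}\big|z_{i+1}-\mu_{s_{i+1}s_i}(z_i)\big|.
\end{equation}

\smallskip

\noindent\textbf{a) Existence.} Let $\sigma$ be a partition of $[s_i,s_{i+1}]$. By H1 and H2, deleting from it a point with neighbours $u$ and $w$ changes $\mu_\sigma(x)$ by at most $2c_1(w-u)^a$. Lemma \ref{LemYoung} therefore gives
$$
\|\mu_\sigma-\mu_{s_{i+1}s_i}\|_\infty\leq2\kappa_ac_1(s_{i+1}-s_i)^a.
$$
Given a refinement $\pi'$ of $\pi$, take for $z_i$ in \eqref{EqTelescope} the position at time $s_i$ of an orbit on $\pi'$. This bounds $\|\mu_{\pi'}-\mu_\pi\|_\infty$ by the right hand side of \eqref{EqRate}. Since any two partitions have a common refinement, $\mu_\pi$ converges uniformly as $|\pi|\to0$, to an $L$-Lipschitz map $\varphi_{ts}$ satisfying \eqref{EqRate}. Partitions containing $u$ give $\varphi_{ts}=\varphi_{tu}\circ\varphi_{us}$. The partition $\{s,t\}$ in \eqref{EqRate} gives the last estimate of the statement, with $b=a$.

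\smallskip

\noindent\textbf{b) Uniqueness.} If a flow $\psi$ satisfies that estimate, \eqref{EqTelescope} with $z_i=\psi_{s_is}(x)$ yields $|\psi_{ts}(x)-\mu_\pi(x)|\leq cLT|\pi|^{b-1}$ for fine partitions $\pi$ of $[s,t]$. Let $|\pi|\to 0$.
\end{Dem}

\section{Rough differential equations on flows}
\label{SectionRDE}

Fix $2\leq p<\gamma<[p]+1$, and set
$$
N=[p],\qquad a=\frac{\gamma}{p}.
$$
We shall often use that $a>1$ and $1<\gamma-1<p$. Throughout this section, $V$ is a bounded Lipschitz vector field on $E$, and $V_1,\dots,V_\ell$ are $\gamma$-Lipschitz vector fields.

\subsection{An algebraic reminder: rough paths and their vector fields}

Let $T^{(N)}_\ell=\bigoplus_{k=0}^N(\RR^\ell)^{\otimes k}$ be the truncated tensor algebra, in which products of degree greater than $N$ vanish. It has the basis $\be_I=e_{i_1}\cdots e_{i_k}$, indexed by the words $I=(i_1,\dots,i_k)$ of length $|I|=k\leq N$, with $\be_\emptyset=1$. A \textit{Lie element} is a linear combination of the $e_i$ and of their iterated commutators.

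A \textbf{H\"older weak geometric $p$-rough path} is a family $\bfX_{ts}=\sum_IX^I_{ts}\be_I=\exp\Lambda_{ts}$, where each $\Lambda_{ts}$ is a Lie element, such that
$$
\bfX_{ts}=\bfX_{us}\bfX_{tu}\quad(s\leq u\leq t),\qquad \|\bfX\|:=\max_{1\leq|I|\leq N}\;\sup_{s<t}\frac{|X^I_{ts}|}{(t-s)^{|I|/p}}<\infty.
$$
The distance between two rough paths is $\|\bfX-\bfY\|$. We fix $R>0$ and consider rough paths with $\|\bfX\|\leq R$. The component $\Lambda^j_{ts}$ of degree $j$ of $\Lambda_{ts}$ is a Lie element. It is a polynomial in $\bfX_{ts}$, homogeneous of degree $j$ for the grading, so $|\Lambda^j_{ts}|\leq c(t-s)^{j/p}$.

\smallskip

Regard the $V_i$ as differential operators, $V_if=Df\cdot V_i$, and define maps from $E$ to itself by
$$
W_I=V_{i_1}\cdots V_{i_k}\Id,\qquad W\Big(\sum_Ib^I\be_I\Big)=\sum_Ib^IW_I.
$$
Thus $W_\emptyset=\Id$, and $W_I$ is $(\gamma+1-|I|)$-Lipschitz for $1\leq|I|\leq N$. In particular, for these words,
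\begin{equation}
\label{EqRegularity}
W_I\text{ and }DW_I\text{ are bounded, and }DW_I\text{ is }\theta_I\text{-H\"older},
\end{equation}
where $\theta_I=1$ if $|I|<N$, and $\theta_I=\gamma-N$ if $|I|=N$.

Second differentials being symmetric, a commutator of vector fields is a vector field. So the substitution $e_i\mapsto V_i$ turns a Lie element $\lambda$, homogeneous of degree $j$, into an operator which acts on $\mcC^j$ maps as a vector field. That vector field is $W(\lambda)$, as one sees by applying the operator to $\Id$. Applying it to $W_I$ gives
\begin{equation}
\label{EqLie}
DW_I\cdot W(\lambda)=W(\lambda\,\be_I)\qquad\text{if }j+|I|\leq N.
\end{equation}

As in \cite{Bailleul}, we let $\mu_{ts}$ be the time $1$ map of the ordinary differential equation
\begin{equation}
\label{EqODE}
\dot y_r=(t-s)V(y_r)+W(\Lambda_{ts})(y_r),\qquad0\leq r\leq1,
\end{equation}
whose vector field is bounded and Lipschitz. We also need the Euler increment
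$$
\Delta_{ts}=W(\bfX_{ts})-\Id=\sum_{1\leq|I|\leq N}X^I_{ts}W_I.
$$

\subsection{The motion of one point}
\label{SectionOnePoint}

The estimates of this subsection see the vector fields only through the following bounds.

\begin{defn}
The vector fields are \textbf{$M$-tame} on an open set $U\subset E$ if, for all $x,x'\in U$ and $1\leq|I|\leq N$,
$$
|V(x)|\leq M,\qquad|W_I(x)|\leq M,\qquad|W_I(x)-W_I(x')|\leq M|x-x'|^{\theta_I}.
$$
A point is \textbf{deep} in $U$ if the closed unit ball around it is contained in $U$.
\end{defn}

Fix such a pair $(U,M)$, and note that $|DW_I|\leq M$ on $U$ if $1\leq |I|<N$. \textit{In this subsection, $c$ and $\delta$ depend only on $p,\gamma,\ell,R$ and $M$. They do not depend on $E$, on its norm or on $U$.}

\begin{lem}
\label{LemTaylor}
Let $x$ be deep in $U$, let $t-s\leq\delta$, and set $\tau=(t-s)^{1/p}$. The solution of \eqref{EqODE} started from $x$ stays in $U$ and satisfies $|y_r-x|\leq c\tau$. Moreover,
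\begin{align}
\big|W_I(\mu_{ts}(x))-W(\bfX_{ts}\be_I)(x)\big|&\leq c\,\tau^{\gamma-|I|},\qquad1\leq|I|\leq N,\label{EqTaylorI}\\
\Big|\mu_{ts}(x)-x-\Delta_{ts}(x)-(t-s)\int_0^1V(y_r)\,dr\Big|&\leq c\,\tau^\gamma.\label{EqTaylor0}
\end{align}
\end{lem}

\begin{Dem}
While it is in $U$, the solution has speed at most $c\tau$. So it cannot leave the unit ball around $x$ if $c\,\delta^{1/p}<1$, and the first claim follows. Write $\Lambda$ for $\Lambda_{ts}$, and set
$$
\mcR_\bfb(r)=W(\bfb)(y_r)-W\big(\exp(r\Lambda)\,\bfb\big)(x).
$$
This is linear in $\bfb\in T^{(N)}_\ell$ and vanishes at $r=0$. We show by downward induction on $k=|I|\geq1$ that $|\mcR_{\be_I}(r)|\leq c\,\tau^{\gamma-k}$ for all $r\in[0,1]$. At $r=1$ this is \eqref{EqTaylorI}.

If $k=N$, then $\exp(r\Lambda)\be_I=\be_I$, and the claim is the H\"older bound on $W_I$. If $0\leq k<N$, identity \eqref{EqLie} gives
$$
\frac{d}{dr}\mcR_{\be_I}(r)=(t-s)\big(DW_I\cdot V\big)(y_r)+\sum_{j=1}^{N-k}\mcR_{\Lambda^j\be_I}(r)+\sum_{j=N-k+1}^N\big(DW_I\cdot W(\Lambda^j)\big)(y_r).
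$$
Each term of the first sum is at most $c\,\tau^j\tau^{\gamma-k-j}$, by induction. For $k\geq1$, the other terms are at most $c\,\tau^p$ and $c\,\tau^{N-k+1}$, hence at most $c\,\tau^{\gamma-k}$, and we conclude by integrating. For $k=0$, the second sum is empty and the first term is $(t-s)V(y_r)$, so integration gives \eqref{EqTaylor0}.
\end{Dem}

\begin{lem}
\label{LemThreePoints}
Let $s\leq u\leq t$, with $t-s\leq\delta$. If $x$ is deep in $U$, and $x'\in U$ satisfies $|x'-\mu_{us}(x)|\leq(t-s)^{(\gamma-1)/p}$, then
$$
\big|\Delta_{us}(x)+\Delta_{tu}(x')-\Delta_{ts}(x)\big|\leq c\,(t-s)^a.
$$
\end{lem}

\begin{Dem}
Since $\bfX_{ts}-\bfX_{us}=\bfX_{us}(\bfX_{tu}-1)$, the vector to be estimated equals
$$
\sum_{1\leq|I|\leq N}X^I_{tu}\Big\{W_I(x')-W(\bfX_{us}\be_I)(x)\Big\}.
$$
Set $\tau=(t-s)^{1/p}$. We have $|W_I(x')-W_I(\mu_{us}(x))|\leq M\tau^{(\gamma-1)\theta_I}\leq M\tau^{\gamma-|I|}$. By \eqref{EqTaylorI}, the term in braces is therefore at most $c\,\tau^{\gamma-|I|}$, while $|X^I_{tu}|\leq R\,\tau^{|I|}$.
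\end{Dem}

\begin{prop}[One-point estimate]
\label{PropOnePoint}
Let $\pi$ be a partition of $[s,t]$, with $t-s\leq\delta$, and let $(x_u)_{u\in\pi}$ be an orbit all of whose points are deep in $U$. Then
$$
|x_t-x_s|\leq c\,(t-s)^{1/p}.
$$
\end{prop}

\begin{Dem}
As $|\mu_{ts}(x_s)-x_s|\leq c(t-s)^{1/p}$ and $\gamma-1>1$, it suffices to prove that
\begin{equation}
\label{EqInduction}
\big|x_t-\mu_{ts}(x_s)\big|\leq(t-s)^{(\gamma-1)/p}.
\end{equation}
We use induction on the number of points of $\pi$, the left hand side being zero if there are two. For a partition $\sigma=\{u_0<\cdots<u_m\}\subset\pi$ of $[s,t]$, set
$$
S(\sigma)=\sum_{i=0}^{m-1}\Delta_{u_{i+1}u_i}(x_{u_i}).
$$
Deleting a point $v$ with neighbours $u<v<w$ changes this sum by $\Delta_{vu}(x_u)+\Delta_{wv}(x_v)-\Delta_{wu}(x_u)$. As $v<t$, the induction hypothesis applies to $\pi\cap[u,v]$, so the change is at most $c(w-u)^a$ by lemma \ref{LemThreePoints}. Lemma \ref{LemYoung} gives
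$$
\big|S(\pi)-\Delta_{ts}(x_s)\big|\leq c\,(t-s)^a.
$$
On the other hand, \eqref{EqTaylor0} and the bound on $V$ show that $|\mu_{vu}(x_u)-x_u-\Delta_{vu}(x_u)|\leq c(v-u)$ for all $u<v$ in $\pi$. Summing this over consecutive points of $\pi$, and using it once more for $(u,v)=(s,t)$, we get
$$
\big|x_t-x_s-S(\pi)\big|+\big|\mu_{ts}(x_s)-x_s-\Delta_{ts}(x_s)\big|\leq c\,(t-s).
$$
Hence $|x_t-\mu_{ts}(x_s)|\leq c(t-s)$, where $c$ comes from the three lemmas only and is the same at every stage of the induction. Since $\gamma-1<p$, we may fix $\delta$ with $c\,\delta^{1-(\gamma-1)/p}\leq1$, and \eqref{EqInduction} follows.
\end{Dem}

\subsection{The motion of two points}

From now on, $c$ and $\delta$ depend on $p,\gamma,\ell,R,T$, on $\|V\|_\infty$ and $\Lip(V)$, and on the $\gamma$-Lipschitz norms of the $V_i$.

\begin{prop}
\label{PropTwoPoints}
If $t-s\leq\delta$, then $\Lip(\mu_\pi-\Id)\leq\frac12$ for every partition $\pi$ of $[s,t]$.
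\end{prop}

\begin{Dem}
Let $(x_u)$ and $(y_u)$ be two orbits on $\pi$, with $x_s\neq y_s$, and set
$$
\ep=\max_{u\in\pi}|x_u-y_u|.
$$
Let $\widehat E$ be the Banach space $E\times E$ with the norm
$$
|(x,y)|_\ep=\max\big\{|x|,\,|y|,\,|x-y|/\ep\big\},
$$
which is equivalent to the product norm. For $f:E\to E$, write $\widehat f(x,y)=(f(x),f(y))$. The vector fields $\widehat V,\widehat V_1,\dots,\widehat V_\ell$ on $\widehat E$ have the regularity required in this section, and the maps associated with them are $\widehat W_I$ and $\widehat\mu_{ts}$. So $(x_u,y_u)_{u\in\pi}$ is an orbit in $\widehat E$. All its points are deep in the open set
$$
U=\big\{(x,y)\,;\,|x-y|<3\ep\big\}.
$$

We claim that these vector fields are $M$-tame on $U$, \textit{with $M$ independent of $\ep$}. First, $|\widehat f\,|_\ep\leq\|f\|_\infty+3\,\Lip(f)$ on $U$, which bounds $\widehat V$ and the $\widehat W_I$. Next, let $f=W_I$, and let $z=(x,y)$ and $z'=(x',y')$ be points of $U$ at distance $d=|z-z'|_\ep$. We need $|\widehat f(z)-\widehat f(z')|_\ep\leq c\,d^{\theta_I}$, and we may assume $d\leq1$, since $\widehat f$ is bounded on $U$. Both $|f(x)-f(x')|$ and $|f(y)-f(y')|$ are at most $c\,d$. For the third term of the norm, write
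$$
f(x)-f(y)=A(z)(x-y),\qquad A(z)=\int_0^1Df\big(rx+(1-r)y\big)\,dr.
$$
By \eqref{EqRegularity}, we have $|A(z')|\leq c$ and $|A(z)-A(z')|\leq c\,d^{\theta_I}$, so
\begin{equation}
\label{EqFourPoints}
\big|f(x)-f(y)-f(x')+f(y')\big|\leq c\,d^{\theta_I}|x-y|+c\,\big|(x-x')-(y-y')\big|\leq c\,\ep\,d^{\theta_I}.
\end{equation}
This proves the claim.

Proposition \ref{PropOnePoint} thus applies in $\widehat E$, to each partition $\pi\cap[s,u]$, with constants that do not depend on $\ep$. Keeping only the third term of the norm, we obtain for all $u\in\pi$
$$
\big|(x_u-y_u)-(x_s-y_s)\big|\leq c\,\delta^{1/p}\ep\leq\frac\ep3,
$$
if $\delta$ is small enough. Choosing $u$ where the maximum $\ep$ is attained gives $\ep\leq\frac32|x_s-y_s|$. Choosing $u=t$ then gives $|(x_t-x_s)-(y_t-y_s)|\leq\frac12|x_s-y_s|$.
\end{Dem}

\subsection{Well-posedness}

\begin{defn}[\cite{Bailleul}]
A flow $\varphi$ \textbf{solves the rough differential equation} \eqref{EqRDE} if, for some exponent $b>1$ not depending on $\bfX$, one has $\|\varphi_{ts}-\mu_{ts}\|_\infty=O\big((t-s)^b\big)$ as $t-s\to0$.
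\end{defn}

\begin{thm}
\label{ThmMain}
Let $2\leq p<\gamma<[p]+1$. Let $V$ be a bounded Lipschitz vector field and $V_1,\dots,V_\ell$ be $\gamma$-Lipschitz vector fields on a Banach space $E$. For every H\"older weak geometric $p$-rough path $\bfX$, equation \eqref{EqRDE} has exactly one solution flow $\varphi^\bfX$, and one can take $b=\gamma/p$. The maps $\varphi^\bfX_{ts}$ are homeomorphisms of $E$. They and their inverses are Lipschitz, uniformly in $(s,t)$ and in $\bfX$ in a bounded set, and they depend continuously on $\big((s,t),\bfX\big)$ for the uniform distance.
\end{thm}

\begin{Dem}
\textbf{a) Existence and uniqueness.} We check the assumptions of theorem \ref{ThmFlows}. Proposition \ref{PropTwoPoints} gives H2. For H1, use section \ref{SectionOnePoint} with $U=E$, where the vector fields are tame by \eqref{EqRegularity} and every point is deep. Since $V$ is Lipschitz and $1+\frac1p\geq a$, estimate \eqref{EqTaylor0} becomes
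$$
\mu_{ts}(x)=x+(t-s)V(x)+\Delta_{ts}(x)+O\big((t-s)^a\big).
$$
With $x'=\mu_{us}(x)$, the difference $\mu_{tu}(x')-\mu_{ts}(x)$ is therefore equal to
$$
(t-u)\big\{V(x')-V(x)\big\}+\big\{\Delta_{us}(x)+\Delta_{tu}(x')-\Delta_{ts}(x)\big\}+O\big((t-s)^a\big).
$$
The first term is at most $c(t-s)^{1+1/p}$, and the second is at most $c(t-s)^a$ by lemma \ref{LemThreePoints}. So H1 holds. Theorem \ref{ThmFlows} provides the unique solution flow, with a Lipschitz bound and a rate \eqref{EqRate} that are uniform for $\|\bfX\|\leq R$.

\smallskip

\noindent\textbf{b) Inverses.} For $t-s\leq\delta$, proposition \ref{PropTwoPoints} gives in the limit $\Lip(\varphi_{ts}-\Id)\leq\frac12$. By the contraction principle, $\varphi_{ts}$ is then a bijection with a $2$-Lipschitz inverse. In general, $\varphi_{ts}$ is a composition of at most $1+T/\delta$ such maps.

\smallskip

\noindent\textbf{c) Continuity.} Let $\|\bfX\|,\|\bfY\|\leq R$. The two corresponding vector fields in \eqref{EqODE} are $c$-Lipschitz and differ by at most $c\|\bfX-\bfY\|$, so $\|\mu^\bfX_{ts}-\mu^\bfY_{ts}\|_\infty\leq c\|\bfX-\bfY\|$ by Gr\"onwall's lemma. Divide $[s,t]$ into $n\geq T/\delta$ equal parts, and apply \eqref{EqTelescope} for $\mu^\bfX$ to an orbit of $\mu^\bfY$. Together with \eqref{EqRate}, this gives
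$$
\big\|\varphi^\bfX_{ts}-\varphi^\bfY_{ts}\big\|_\infty\leq c\,n^{1-a}+c\,n\,\|\bfX-\bfY\|.
$$
As $n$ is arbitrary, $\varphi^\bfX_{ts}$ is continuous in $\bfX$, uniformly in $(s,t)$. Continuity in $(s,t)$ follows from the flow property, the Lipschitz bound, and the estimate $\|\varphi_{ts}-\Id\|_\infty\leq c(t-s)^{1/p}$ for $t-s\leq\delta$. Both properties pass to the inverses, since $\|f^{-1}-g^{-1}\|_\infty\leq\Lip(f^{-1})\|f-g\|_\infty$ for bijections $f$ and $g$.
\end{Dem}

\begin{rems}
\begin{enumerate}
\item \textbf{Paths.} Suppose a path $z$ satisfies $|z_t-\mu_{ts}(z_s)|=O\big((t-s)^b\big)$, for some $b>1$. Taking its values along a partition in \eqref{EqTelescope} shows that $z_t=\varphi_{t0}(z_0)$. So the equation on paths is also well-posed under the assumptions of theorem \ref{ThmMain}.

\item \textbf{The drift.} Only the size of $V$ matters in section \ref{SectionOnePoint}. This is why one Lipschitz bound on $V$ is enough, although the maps $\mu_{ts}$ may then fail to be differentiable. See \cite{RS} for a different treatment of drifts, possibly unbounded, in finite dimension.
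\end{enumerate}
\end{rems}

\section{A complement: $\mcC^1$-approximate flows}
\label{SectionC1}

The route taken in \cite{Bailleul} goes through an abstract theorem which is of independent interest. It can also be obtained from an estimate on a single orbit, the pair of points being replaced by a point and a tangent vector. The passage to tangent maps is mentioned, in the setting of vector fields, in \cite{Lejay}.

\begin{thm}[\cite{Bailleul}]
\label{ThmC1}
Let $a>1$ and $0<1-\rho<\alpha<1$. Let $(\mu_{ts})_{s\leq t}$ be $\mcC^1$ maps from $E$ to itself, with $\mu_{ss}=\Id$, such that $\mu_{tu}\circ\mu_{us}-\mu_{ts}$ and its differential are bounded by $c_1(t-s)^a$ for all $s\leq u\leq t$. Suppose that
$$
D\mu_{ts}=\Id+A^{ts}+B^{ts},
$$
where $A^{ts}$ has $\rho$-Lipschitz norm at most $c(t-s)^\alpha$, and the $\mcC^1$ norm of $B^{ts}$ tends to $0$ with $t-s$. Then the assumptions of theorem \ref{ThmFlows} hold for some $\delta>0$. In particular, there is a unique flow with $\|\varphi_{ts}-\mu_{ts}\|_\infty=O\big((t-s)^a\big)$, and it satisfies \eqref{EqRate}.
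\end{thm}

\begin{Dem}
Only H2 needs a proof. On $E\times E$, with the maximum norm, set
$$
\widetilde\mu_{ts}(x,\xi)=\big(\mu_{ts}(x),D_x\mu_{ts}\,\xi\big),\qquad G_{ts}=\widetilde\mu_{ts}-\Id.
$$
Write $o_\delta(1)$ for a quantity tending to $0$ with $\delta$. For $t-s\leq\delta$, for $z=(x,\xi)$ with $|\xi|\leq1$, and for any $z'$, the assumption on $D\mu_{ts}$ gives
\begin{equation}
\label{EqG}
\big|G_{ts}(z)-G_{ts}(z')\big|\leq o_\delta(1)\,|z-z'|+c\,(t-s)^\alpha|z-z'|^\rho.
\end{equation}

Let $\pi$ be a partition of $[s,t]$, with $t-s\leq\delta$, and let $z_u=(x_u,\xi_u)$ be an orbit of $\widetilde\mu$ on $\pi$, with $\xi_s\neq0$. By linearity in $\xi$, we may assume that $\max_{u\in\pi}|\xi_u|=1$. Set $b=\min\{a,\frac\alpha{1-\rho}\}$, so that $b>1$ and $\alpha+\rho b\geq b$, and let
$$
K=\max_{u<v\text{ in }\pi}\frac{|z_v-\widetilde\mu_{vu}(z_u)|}{(v-u)^b}.
$$
For $u<v<w$ in $\pi$, the vector $G_{vu}(z_u)+G_{wv}(z_v)-G_{wu}(z_u)$ equals
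$$
\big\{G_{wv}(z_v)-G_{wv}(\widetilde\mu_{vu}(z_u))\big\}+\big(\widetilde\mu_{wv}\circ\widetilde\mu_{vu}-\widetilde\mu_{wu}\big)(z_u).
$$
By \eqref{EqG}, its norm is at most $\big(o_\delta(1)K+cK^\rho+c_1\big)(w-u)^b$. Apply lemma \ref{LemYoung}, on each $\pi\cap[u,v]$, to the sums $\sum_iG_{u_{i+1}u_i}(z_{u_i})$. Such a sum equals $z_v-z_u$ for the full partition and $\widetilde\mu_{vu}(z_u)-z_u$ for the trivial one, so
$$
K\leq\kappa_b\big(o_\delta(1)K+cK^\rho+c_1\big).
$$
As $\rho<1$, this forces $K\leq c$ when $\delta$ is small. At a time $u$ where $|\xi_u|=1$, we deduce that $1\leq(1+o_\delta(1))|\xi_s|+c\,\delta^b$, whence $|\xi_s|\geq\frac12$ for $\delta$ small enough. Thus $|D_{x_s}\mu_\pi\,\xi_s|=|\xi_t|\leq2|\xi_s|$, which is H2.
\end{Dem}

The constant in \eqref{EqRate} is not the one printed in \cite{Bailleul}, where the bound reads $c_1c_2T|\pi|^{a-1}$, with $c_2$ a Lipschitz bound for the compositions. A further factor is necessary. For $\mu_{ts}(x)=x+(t-s)^a$ on $\RR$, one can take $c_1=1-2^{1-a}$ and $c_2=1$, and one has $\varphi_{ts}=\Id$, while the error for a uniform partition of $[0,T]$ is exactly $T|\pi|^{a-1}$.

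\end{document}
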